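\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\CG}{\mathcal{C}_{\mathrm{Gauss}}}
\newcommand{\CD}{\mathcal{C}_{\mathrm{det}}}
\newcommand{\HK}{\mathcal{H}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{The Two-User Gaussian Interference Channel:\\ Sharp Approximation Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bresler and Tse showed that the capacity region of the two-user Gaussian interference channel is within $42$ bits per user of that of a linear deterministic channel. This paper determines the best constant. It is $\log_2 3\approx 1.585$ bits in each direction of the comparison, and $\frac12\log_2 5$ bits for the real-valued channel. The converse argument also lowers the one-bit gap of Etkin, Tse, and Wang: for all channel gains, the Han--Kobayashi scheme with Gaussian inputs and no time sharing is within $(\log_2 e)/e\approx 0.531$ bits per user of capacity. This constant is again the best possible. Both results rest on a sharp entropy inequality, by which a white Gaussian input loses at most $(\log_2 e)/2e$ bits per real dimension on any additive noise channel.
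\end{abstract}

\section{Introduction}

In the two-user Gaussian interference channel, two transmitters send independent messages to two receivers, and each receiver observes a noisy linear combination of both signals. The capacity region is known under strong interference \cite{HK81,S81}, and the sum capacity is known when interference is weak enough to be treated as noise \cite{AV09,MK09,SKC09}. For general gains one has only approximations. These are built on the scheme of Han and Kobayashi \cite{HK81}, in which each user sends a common part, decoded at both receivers, and a private part.

Etkin, Tse, and Wang \cite{ETW08} proved that this scheme, with Gaussian inputs and a simple choice of the private powers, comes within one bit per user of capacity. Tighter bounds have since been found in parts of the parameter space, for instance by Nam \cite{Nam} for moderate interference. To our knowledge, one bit has remained the best guarantee that covers the entire region and all gains.

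Bresler and Tse \cite{BT08} related the Gaussian channel to the linear deterministic model of Avestimehr, Diggavi, and Tse \cite{ADT11}. Their main theorem states that the two capacity regions differ by at most $42$ bits per user, or $18.6$ bits for real-valued signals. They note that the regions could instead be compared through the bounds of \cite{ETW08}. That route brings the gap down to a few bits, but it cannot give the exact constant (Remark~\ref{r:ETW}).

This paper finds the exact constant. Our main result, Theorem~\ref{t:det}, replaces $42$ by $\log_2 3$ and $18.6$ by $\frac12\log_2 5$, and shows that neither direction of the comparison admits anything smaller. The proof needs a new outer bound for the Gaussian channel, which is strong enough to improve the one-bit theorem itself. Theorem~\ref{t:HK} shows that once the private powers are optimized, the Gaussian Han--Kobayashi region is within $(\log_2 e)/e$ bits per user of capacity, and that this is its exact worst-case gap. The capacity region itself is not determined here.

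The outer bound comes from a question about a single link: how much can the entropy of a sum decrease when one summand is replaced by a white Gaussian of the same power? Zamir and Erez \cite{ZE04} bounded the decrease by half a bit per real dimension (see \cite{GKM24} for later work). They also showed that the worst case is $(\log_2e)/2e\approx0.265$ bits when the other summand is a colored Gaussian. Theorem~\ref{t:entropy} shows that this smaller value holds for every distribution.

Several ideas in the proofs come from earlier work. The coupling in Lemma~\ref{l:coupling} is that of Hua, Song, and Tudose \cite{HST26}, who point to antecedents in the theory of martingale Schr\"odinger bridges. Lemma~\ref{l:flow} is in the spirit of the improvements of reverse hypercontractivity for centered functions due to Nakamura and Tsuji \cite{NT22,NT24}. Concavity of entropy power was introduced for the interference channel by Costa \cite{C85a,C85b}. Polyanskiy and Wu \cite{PW16} obtained outer bounds by replacing a codebook with Gaussian noise, in the case where the codebook is nearly Gaussian.

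\section{Gaussian Inputs for the Point-to-Point Channel}\label{sec:p2p}

\subsection{Loss of a Gaussian Input}

Entropies are measured in nats, and $Z$ denotes a standard Gaussian vector in $\R^N$, independent of everything else.

\begin{theorem}\label{t:entropy}
Let $X$ and $W$ be independent random vectors in $\R^N$ with finite second moments. For every $t>0$,
\begin{equation}\label{e:entropy}
h(X+W)\le h(X+\sqrt t\,Z)+\frac{\Ex|W|^2}{2et}\,.
\end{equation}
\end{theorem}

Equality holds when $X=0$ and $W=\sqrt{et}\,Z$. If $X$ is the noise of a channel and $W$ is an input with $\Ex|W|^2\le Nt$, the theorem says that the input $\sqrt t Z$ loses at most $N/2e$ nats relative to $W$. This too is sharp as $N\to\infty$: let $X$ vanish in a fraction $1/e$ of the coordinates and have very large variance in the others, and let $W$ be Gaussian with all its power in the noiseless coordinates.

\subsection{Proof of the Entropy Inequality}

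The idea is to turn a decoder of $X$ from $X+W$ into a decoder of $X$ from $X+Z$ by smoothing it. Write $T_tg(x)=\Ex\, g(x+\sqrt t Z)$. The first lemma bounds the cost of smoothing a log-concave function.

\begin{lemma}\label{l:flow}
Let $g:\R^N\to(0,1]$ be smooth and log-concave, with every derivative of $\ln g$ of positive order bounded. Let $W$ have mean zero, finite second moment, and finite differential entropy. Then
\[
\Ex\ln T_1g(Z)\ \ge\ \Ex\ln g(W)+h(W)-\frac N2\ln(2\pi e)-\frac{\Ex|W|^2}{2e}\,.
\]
\end{lemma}

\begin{proof}
For $1\le t\le e$ put $u_t=\ln T_tg$, so that $\partial_tu_t=\frac12(\Delta u_t+|\nabla u_t|^2)$. Each derivative of $g$ is bounded in absolute value by a constant times $g$. The same then holds for $T_tg$, so the spatial derivatives of $u_t$ of positive order are bounded, uniformly in $t$. This justifies the differentiations below.

The function $u_t$ is concave, since convolution preserves log-concavity \cite{P73}. The function $u_t(x)+|x|^2/2t$ is convex, being the logarithm of a Laplace transform. Hence the eigenvalues of $\nabla^2u_t$ lie in $[-1/t,0]$, and
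\begin{equation}\label{e:hess}
\|\nabla^2u_t\|_{\mathrm{HS}}^2\le-\frac1t\,\Delta u_t\,.
\end{equation}

Let $v(t)=t(1-\ln t)$, which satisfies $v(1)=1$, $v(e)=0$, and $1+v'=v/t$. Define
\[
\Theta(t,m)=\Ex\, u_t\big(m+\sqrt{v(t)}\,Z\big),\qquad m\in\R^N.
\]
With all functions evaluated at $m+\sqrt v Z$, we have
\begin{align*}
2\,\partial_t\Theta&=\Ex|\nabla u_t|^2+\frac vt\,\Ex\Delta u_t\\
&\le|\Ex\nabla u_t|^2+v\,\Ex\|\nabla^2u_t\|_{\mathrm{HS}}^2+\frac vt\,\Ex\Delta u_t\ \le\ |\nabla_m\Theta|^2 .
\end{align*}
The first inequality is the Gaussian Poincar\'e inequality, applied to each coordinate of $\nabla u_t$. The second is \eqref{e:hess}.

The vector field $\nabla_m\Theta$ is bounded, continuous, and Lipschitz in $m$. So the equation $m'(t)=-\nabla_m\Theta(t,m(t))$ with $m(1)=0$ has a solution on $[1,e]$. Along it, $\frac{d}{dt}\Theta(t,m(t))\le-\frac12|m'(t)|^2$. Put $\bar m=m(e)$. Integrating and applying Cauchy--Schwarz gives
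\begin{equation}\label{e:flowend}
\Ex\ln T_1g(Z)=\Theta(1,0)\ \ge\ \ln T_eg(\bar m)+\frac{|\bar m|^2}{2(e-1)}\,.
\end{equation}
Finally, let $p$ be the density of $W$ and $\varphi$ that of $\sqrt e Z$. By Jensen's inequality and $\Ex W=0$,
\begin{align*}
\ln T_eg(\bar m)&\ge\Ex\ln\frac{g(W)\varphi(W-\bar m)}{p(W)}\\
&=\Ex\ln g(W)+h(W)-\frac N2\ln(2\pi e)-\frac{\Ex|W|^2+|\bar m|^2}{2e}\,.
\end{align*}
Substituting into \eqref{e:flowend} proves the lemma, since the resulting coefficient of $|\bar m|^2$ is positive.
\end{proof}

The posterior probabilities of $X$ given $X+W$ need not be log-concave. The next lemma supplies log-concave substitutes with the same first moments. It is essentially \cite[Proposition 3.3]{HST26}; we include a proof for the case we need.

\begin{lemma}\label{l:coupling}
Let $X$ take the distinct values $x_1,\dots,x_k$ with positive probabilities $\pi_1,\dots,\pi_k$. Let $Y=X+W$, where $W$ is independent of $X$, has mean zero, and has an everywhere positive density. Then there are affine functions $\ell_1,\dots,\ell_k$ such that the functions $g_i=e^{\ell_i}/\sum_je^{\ell_j}$ satisfy
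\begin{equation}\label{e:moments}
\Ex\, g_i(Y)=\pi_i,\qquad \Ex[Yg_i(Y)]=\pi_ix_i,\qquad 1\le i\le k.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell_1=0$, and consider the following function of the coefficients of $\ell_2,\dots,\ell_k$:
\[
L=\Ex\ln\sum_je^{\ell_j(Y)}-\sum_i\pi_i\ell_i(x_i)\ \ge\ \sum_i\pi_i\,\Ex\Big[\max_j\ell_j(x_i+W)-\ell_i(x_i+W)\Big].
\]
The right-hand side is continuous, nonnegative, and positively homogeneous in the coefficients. Because the density of $W$ is positive, it vanishes only when all the $\ell_i$ coincide, that is, when all are zero. Hence $L$ tends to infinity with the coefficients and has a minimum. The vanishing of the gradient there is \eqref{e:moments} for $i\ge2$. The case $i=1$ follows from $\sum_ig_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:entropy}]
By scaling we may take $t=1$. Suppose first that $X$ takes finitely many values and that $W$ has a bounded, everywhere positive density. This is the only case used in the rest of the paper. Subtracting the mean of $W$ preserves $h(X+W)$ and does not increase $\Ex|W|^2$, so assume $\Ex W=0$.

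Let $Y=X+W$, take the $g_i$ of Lemma~\ref{l:coupling}, and define $X'$ by $\Pr(X'=x_i\mid Y)=g_i(Y)$. By \eqref{e:moments}, $X'$ has the law of $X$ and $\Ex[Y\mid X']=X'$. Therefore
\[
\Ex|Y-X'|^2=\Ex|Y|^2-\Ex|X|^2=\Ex|W|^2 .
\]
The functions $T_1g_i$ are positive and sum to one, so nonnegativity of relative entropy gives
\[
-H(X\mid X+Z)\ge\sum_i\pi_i\,\Ex\ln T_1g_i(x_i+Z).
\]
Apply Lemma~\ref{l:flow} to the function $g_i(x_i+\cdot)$ and to the conditional law of $Y-x_i$ given $X'=x_i$, which is centered and has a bounded density. Averaging over $i$, we get
\[
-H(X\mid X+Z)\ge-H(X'\mid Y)+h(Y\mid X')-h(Z)-\frac{\Ex|W|^2}{2e}\,.
\]
Now add $H(X)+h(Z)=H(X')+h(Z)$ to both sides. The left side becomes $h(X+Z)$. The right side becomes $I(X';Y)+h(Y\mid X')-\Ex|W|^2/2e$, which is $h(Y)-\Ex|W|^2/2e$. This is \eqref{e:entropy}.

In general, choose finitely valued functions $X_k$ of $X$ converging to $X$ in $L^2$, and apply the case above to $X_k$ and $W+\epsilon Z'$, with $Z'$ another standard Gaussian vector. Lower semicontinuity of mutual information gives
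\[
h(X+W)\le h(X+W+\epsilon Z')\le\liminf_k h(X_k+W+\epsilon Z').
\]
Lower semicontinuity of relative entropy with respect to the Gaussian measure, together with convergence of second moments, gives $\limsup_kh(X_k+Z)\le h(X+Z)$. Let $k\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Deterministic Interference Channel}\label{sec:det}

The Gaussian interference channel is
\[
y_1=h_{11}x_1+h_{12}x_2+z_1,\qquad y_2=h_{21}x_1+h_{22}x_2+z_2,
\]
with white Gaussian noise of unit power and a unit average power constraint on each input. Either all quantities are complex, with circularly symmetric noise, or all are real. From now on $(i,j)$ stands for either $(1,2)$ or $(2,1)$. The signal of user $i$ arrives at its own receiver with power $\sS_i=|h_{ii}|^2$ and at the other receiver with power $\sI_i=|h_{ji}|^2$. Denote the capacity region by $\CG$.

Put $q=2$ for the complex channel and $q=4$ for the real channel. The deterministic channel of \cite{BT08} has gains
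\begin{equation}\label{e:gains}
n_{ii}=\lfloor\log_q\max(1,\sS_i)\rfloor,\qquad n_{ji}=\lfloor\log_q\max(1,\sI_i)\rfloor,
\end{equation}
where a link below the noise level is assigned zero levels. Its inputs are binary expansions $x_i=0.b_1b_2\dots$, and its outputs are
\[
y_i=\lfloor2^{n_{ii}}x_i\rfloor\oplus\lfloor2^{n_{ij}}x_j\rfloor,
\]
with $\oplus$ denoting bitwise addition modulo two. Denote its capacity region by $\CD$.

Both $\CD$ and the Han--Kobayashi regions below are polygons of nonnegative rate pairs, cut out by the following inequalities for both choices of $(i,j)$:
\begin{equation}\label{e:polygon}
\begin{aligned}
R_i&\le D_i, & R_1+R_2&\le A_i+G_j,\\
R_1+R_2&\le E_1+E_2,\qquad & 2R_i+R_j&\le A_i+G_i+E_j.
\end{aligned}
\end{equation}
By the theorem of El Gamal and Costa \cite{EC82}, evaluated at uniform inputs, $\CD$ is the polygon \eqref{e:polygon} with the values, in bits,\footnote{The list in Section 4 of the arXiv version of \cite{BT08} has $n_{12}$ and $n_{21}$ interchanged.}
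\begin{equation}\label{e:detregion}
\begin{aligned}
A_i&=(n_{ii}-n_{ji})^+, & D_i&=n_{ii},\\
E_i&=\max(n_{ij},n_{ii}-n_{ji}),\qquad & G_i&=\max(n_{ii},n_{ij}).
\end{aligned}
\end{equation}

All our regions are closed under decreasing the rates. For such regions, $\mathcal R\subseteq\mathcal R'+[0,\delta]^2$ means that $((R_1-\delta)^+,(R_2-\delta)^+)\in\mathcal R'$ whenever $(R_1,R_2)\in\mathcal R$.

\begin{theorem}\label{t:det}
Let $\delta=\log_23$ bits for the complex channel and $\delta=\frac12\log_25$ bits for the real channel. For all channel gains, the deterministic channel \eqref{e:gains} satisfies
\[
\CD\subseteq\CG+[0,\delta]^2\qquad\text{and}\qquad\CG\subseteq\CD+[0,\delta]^2.
\]
Neither inclusion holds for all gains with a smaller value of $\delta$.
\end{theorem}

The inclusions are proved in the appendix, using the bounds of the next section. Section~\ref{sec:examples} shows that they are sharp.

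To treat the real and complex channels together, we measure rates from here on in \emph{nats per two real dimensions}. One bit per channel use then equals $\ln q$, and the constant of Theorem~\ref{t:det} is $\ln(1+q)$ in both cases.

\section{Structure of Codes for the Gaussian Channel}\label{sec:structure}

Suppose that user $i$ superimposes a Gaussian private signal of power $p_i\in[0,1]$ on a Gaussian common signal of power $1-p_i$. The Han--Kobayashi theorem, in the form given by Chong, Motani, Garg, and El Gamal \cite{CMGE08}, states that the polygon \eqref{e:polygon} is achievable with
\begin{equation}\label{e:HK}
\begin{aligned}
A_i&=\ln\frac{1+\sI_jp_j+\sS_ip_i}{1+\sI_jp_j}, & D_i&=\ln\frac{1+\sI_jp_j+\sS_i}{1+\sI_jp_j},\\
E_i&=\ln\frac{1+\sI_j+\sS_ip_i}{1+\sI_jp_j},\qquad & G_i&=\ln\frac{1+\sI_j+\sS_i}{1+\sI_jp_j}.
\end{aligned}
\end{equation}
Call this polygon $\HK(p_1,p_2)$, and let $\HK$ be the union over $(p_1,p_2)\in[0,1]^2$. The set $\HK$ is compact. It contains the single-user points, since $(\ln(1+\sS_1),0)\in\HK(1,0)$ and likewise for user 2.

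\begin{theorem}\label{t:HK}
For all channel gains,
\[
\HK\subseteq\CG\subseteq\HK+[0,1/e]^2.
\]
The gap is thus at most $(\log_2e)/e$ bits per user for the complex channel, and half of that for the real channel. The constant cannot be lowered, even if $\HK$ is replaced by its convex hull.
\end{theorem}

The plan is to read off a private power and a common rate for each user from an arbitrary code, and to show that the code nearly obeys the corresponding Han--Kobayashi constraints.

Fix a code, with independent uniform messages. Regard its codewords $x_1,x_2$ and outputs $y_1,y_2$ as vectors in $\R^N$, scaled so that the noise is standard Gaussian and $\Ex|x_i|^2\le N$. Each gain acts as its modulus times an orthogonal map, and these maps preserve the law of the noise. Define
\begin{gather*}
f_i(\gamma)=\frac2NI(x_i;\sqrt\gamma\,x_i+Z),\\
\rho_i=\frac2NI(x_i;y_i),\qquad \eta_i=\frac2Nh(y_i)-\ln(2\pi e).
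\end{gather*}
Each $f_i$ is nondecreasing, with $f_i(0)=0$. Independence of the inputs and the maximum entropy property of the Gaussian give
\begin{equation}\label{e:basic}
\begin{gathered}
\rho_i=\eta_i-f_j(\sI_j),\qquad \eta_i\le\ln(1+\sI_j+\sS_i),\\
\rho_i\le f_i(\sS_i)\le\ln(1+\sS_i).
\end{gathered}
\end{equation}
By Fano's inequality, an achievable rate pair is at most $(\rho_1,\rho_2)+o(1)$ along a sequence of codes. To place $\CG$ inside a closed region, it therefore suffices to place $(\rho_1,\rho_2)$ inside it for every code.

We use two standard facts. The I-MMSE identity \cite{GSV05} states that
\begin{equation}\label{e:immse}
f_i'(\gamma)=\frac1N\,\Ex\big|x_i-\Ex[x_i\mid\sqrt\gamma\,x_i+Z]\big|^2.
\end{equation}
Costa's inequality \cite{C85a} states that $\Phi_i(t)=\exp\big(\frac2Nh(x_i+\sqrt tZ)\big)$ is concave on $t>0$.

\begin{lemma}\label{l:tangent}
There are $p_i\in[0,1]$ and $c_i\ge0$ such that
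\[
f_i(\gamma)\le c_i+\ln(1+p_i\gamma)\qquad\text{for all }\gamma\ge0,
\]
with equality at $\gamma=\sI_i$. In particular,
\begin{equation}\label{e:increment}
f_i(\gamma)-f_i(\sI_i)\le\ln\frac{1+\max(\gamma,\sI_i)}{1+\sI_i}\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $e^{f_i(\gamma)}=\gamma\,\Phi_i(1/\gamma)/(2\pi e)$ is concave, since $\Phi_i$ is. It is nondecreasing, equals $1$ at the origin, and has slope at most $1$ there by \eqref{e:immse}. Its tangent at $\sI_i$ therefore has intercept at least $1$ and slope in $[0,1]$, so the tangent can be written as $e^{c_i}(1+p_i\gamma)$. For $\gamma\ge\sI_i$, inequality \eqref{e:increment} follows because $(1+p\gamma)/(1+p\sI_i)$ is nondecreasing in $p$. For $\gamma<\sI_i$ it follows from the monotonicity of $f_i$.
\end{proof}

The numbers $p_i$ and $c_i$ will serve as the private power and the common rate. The next lemma bounds the output entropies in terms of $f_1$ and $f_2$.

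\begin{lemma}\label{l:output}
For every $t>0$,
\begin{align}
\eta_i&\le f_i(\sS_i/t)+\ln t+\frac{1+\sI_j}{et},\label{e:own}\\
\eta_i&\le f_j(\sI_j/t)+\ln t+\frac{1+\sS_i}{et},\label{e:cross}\\
\eta_i&\le f_i(t\sS_i)+f_j(t\sI_j)-\ln(1-e^{-t}).\label{e:both}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{e:own} is Theorem~\ref{t:entropy} with $X=h_{ii}x_i$ and $W=h_{ij}x_j+z_i$. Exchanging the two signals gives \eqref{e:cross}.

For \eqref{e:both}, let $V_s=(\sqrt{s\sS_i}\,x_i+Z',\sqrt{s\sI_j}\,x_j+Z'')$ with fresh independent noises, and put $F(s)=f_i(s\sS_i)+f_j(s\sI_j)$. Data processing gives $I(y_i;V_s)\le\frac N2F(s)$. Given $V_s$, the vectors $x_1,x_2,z_i$ are independent. By \eqref{e:immse}, the mean square error in estimating $y_i$ from $V_s$ is therefore $N(1+F'(s))$. Writing $h(y_i)=I(y_i;V_s)+h(y_i\mid V_s)$, we obtain
\[
\eta_i\le F(s)+\ln(1+F'(s)).
\]
Equivalently, $\frac d{ds}e^{s+F(s)}\ge e^{s+\eta_i}$. Integration over $[0,t]$ yields $e^{t+F(t)}\ge e^{\eta_i}(e^t-1)$, which is \eqref{e:both}.
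\end{proof}

\begin{lemma}\label{l:constraints}
Evaluate \eqref{e:HK} at the powers $p_1,p_2$ of Lemma~\ref{l:tangent}. Then
\begin{align*}
\rho_i-c_i&\le A_i+2/e, & \rho_i&\le D_i+1/e,\\
\rho_i-c_i+c_j&\le E_i+1/e, & \rho_i+c_j&\le G_i.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{e:basic} and the equality in Lemma~\ref{l:tangent},
\[
\rho_i=\eta_i-c_j-\ln(1+\sI_jp_j).
\]
Each claim is thus an upper bound on $\eta_i$. The one for $G_i$ is in \eqref{e:basic}. Take $t=1+\sI_j$ in \eqref{e:own} and $t=1+\sS_i$ in \eqref{e:cross}, and apply Lemma~\ref{l:tangent}. This gives
\begin{align*}
\eta_i&\le c_i+\ln(1+\sI_j+\sS_ip_i)+1/e,\\
\eta_i&\le c_j+\ln(1+\sI_jp_j+\sS_i)+1/e,
\end{align*}
which are the claims for $E_i$ and $D_i$.

For $A_i$, let $w=\sS_ip_i+\sI_jp_j$ and $r=1/(1+w)\in(0,1]$, and take $t=2r$ in \eqref{e:both}. The inequality of arithmetic and geometric means gives
\[
(1+2r\sS_ip_i)(1+2r\sI_jp_j)\le(1+rw)^2=(2-r)^2,
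\]
and Taylor's theorem gives
\[
2(1-e^{-2r})\ge4r-4r^2+\tfrac83r^3-\tfrac43r^4\ge r(2-r)^2.
\]
Hence $\eta_i\le c_i+c_j+\ln(1+w)+\ln2$. Since $\ln2<2/e$, the claim follows.
\end{proof}

\begin{proof}[Proof of the inclusions in Theorem~\ref{t:HK}]
The first inclusion is the Han--Kobayashi theorem. For the second, add the bounds of Lemma~\ref{l:constraints} so that the common rates cancel:
\begin{align*}
\rho_1+\rho_2&=(\rho_i-c_i)+(\rho_j+c_i)\le A_i+G_j+2/e,\\
\rho_1+\rho_2&=(\rho_1-c_1+c_2)+(\rho_2-c_2+c_1)\le E_1+E_2+2/e,\\
2\rho_i+\rho_j&=(\rho_i-c_i)+(\rho_i+c_j)+(\rho_j-c_j+c_i)\le A_i+G_i+E_j+3/e.
\end{align*}
Together with $\rho_i\le D_i+1/e$, these show that $(\rho_1-1/e,\rho_2-1/e)\in\HK(p_1,p_2)$ if both coordinates are nonnegative. Otherwise its positive part lies on an axis, and by \eqref{e:basic} it is dominated by a single-user point.
\end{proof}

\section{Examples}\label{sec:examples}

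Three families of channels show that the constants in Theorems~\ref{t:det} and~\ref{t:HK} are the best possible.

First let $\sS_1$ increase to $q$. Then $n_{11}=0$, so user 1 has rate zero in the deterministic channel. In the Gaussian channel it can achieve $\ln(1+\sS_1)$, which tends to $\ln(1+q)$. Hence the second inclusion of Theorem~\ref{t:det} is sharp.

Next let $\sS_1=\sS_2=\sS=q^k$, and fix $\sI_1=\sI_2=\sI\in[1,q)$. The deterministic channel has no interference, and both users achieve $\ln\sS$. In the Gaussian channel, \eqref{e:own} with $t=\sqrt\sS$ and \eqref{e:increment} give, for large $k$,
\[
\rho_1+\rho_2=\sum_i\big(\eta_i-f_i(\sI)\big)\le2\ln\frac{\sS+\sqrt\sS}{1+\sI}+\frac{2(1+\sI)}{e\sqrt\sS}\,.
\]
As $k\to\infty$, the loss per user is at least $\ln(1+\sI)-o(1)$. Letting $\sI$ increase to $q$ shows that the first inclusion of Theorem~\ref{t:det} is sharp.

Finally let $\sI_1=\sI_2=\sI\to\infty$ and $\sS_1=\sS_2=\sI^2$. For every $p\ge0$ we have $1+\sI+\sI^2p\le(1+\sI)(1+\sI p)$. So every point of $\HK$, and of its convex hull, satisfies
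\begin{equation}\label{e:Hsum}
R_1+R_2\le2\ln(1+\sI),
\end{equation}
by the constraint $R_1+R_2\le E_1+E_2$. Varying the powers over time does better; see \cite{Sason04} for earlier schemes of this kind. Put $\epsilon=\sI^{-1/2}$. Each user transmits alone for a fraction $1/e$ of the time, with power $e(1-\epsilon)$. In the remaining time both transmit with power $\epsilon$ and treat interference as noise. The power constraints hold, and each user achieves
\[
\frac1e\ln\big(1+e(1-\epsilon)\sI^2\big)+\Big(1-\frac2e\Big)\ln\Big(1+\frac{\epsilon\sI^2}{1+\epsilon\sI}\Big)=\ln\sI+\frac1e+o(1).
\]
Comparison with \eqref{e:Hsum} shows that Theorem~\ref{t:HK} is sharp. It also shows, by that theorem, that the sum capacity of this family is $2\ln\sI+2/e+o(1)$. The example is itself a Han--Kobayashi scheme with power control, so it gives no lower bound on the gap for that larger class of schemes.

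\begin{remark}\label{r:ETW}
The outer bound of \cite{ETW08} does not imply Theorem~\ref{t:det}. Take the complex channel with $\sS_1=\sS_2=127$ and $\sI_1=\sI_2=15.9$. The deterministic channel has $n_{ii}=6$, $n_{ij}=3$, and symmetric capacity $3$ bits. The outer bound of \cite{ETW08} admits the symmetric rate $\log_2(16.9+127/16.9)$, which exceeds $\log_224=3+\log_23$.
\end{remark}

\section*{Appendix: Proof of the Sharp Deterministic Approximation}

We prove the two inclusions of Theorem~\ref{t:det}, whose constant is $\ln K$ with $K=1+q$. Put $s_i=q^{n_{ii}}$ and $b_i=q^{n_{ji}}$. By \eqref{e:gains},
\begin{equation}\label{e:round}
1\le s_i\le\max(1,\sS_i)<qs_i,\qquad 1\le b_i\le\max(1,\sI_i)<qb_i.
\end{equation}
In our units the quantities \eqref{e:detregion}, now marked with bars, are
\begin{align*}
\bar A_i&=\ln\max(1,s_i/b_i), & \bar D_i&=\ln s_i,\\
\bar E_i&=\ln\max(b_j,s_i/b_i), & \bar G_i&=\ln\max(s_i,b_j).
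\end{align*}

\subsection*{A1. $\CD\subseteq\CG+[0,\ln K]^2$}

Use the Han--Kobayashi scheme with $p_i=1/b_i$. Every denominator in \eqref{e:HK} is then at most $K$. By \eqref{e:round},
\[
1+\sS_i\ge s_i,\qquad 1+\sI_j\ge b_j,\qquad 1+\sS_ip_i\ge s_i/b_i.
\]
So the numerators in $A_i,D_i,E_i,G_i$ are at least $e^{\bar A_i},e^{\bar D_i},e^{\bar E_i},e^{\bar G_i}$, respectively. Each of the four quantities is therefore at least its barred counterpart minus $\ln K$.

In every inequality of \eqref{e:polygon}, the number of terms on the right equals the sum of the coefficients on the left. Hence for $(R_1,R_2)\in\CD$, the pair $(R_1-\ln K,R_2-\ln K)$ lies in $\HK(p_1,p_2)$ if it is nonnegative. Otherwise its positive part lies on an axis, and it is achievable because $R_i\le\ln s_i\le\ln(1+\sS_i)$.

\subsection*{A2. $\CG\subseteq\CD+[0,\ln K]^2$}

Fix a code and use the notation of Section~\ref{sec:structure}. We verify that $(\rho_1,\rho_2)$ satisfies each deterministic constraint with an excess of at most $\ln K$ per term.

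\step{Step 1: Individual rates (lose $\ln K$).}
By \eqref{e:basic} and \eqref{e:round},
\[
\rho_i\le\ln(1+\sS_i)\le\bar D_i+\ln K.
\]

\step{Step 2: The bounds $\bar A_i+\bar G_j$ (lose $2\ln K$).}
By \eqref{e:basic} and \eqref{e:increment},
\begin{equation}\label{e:private}
\rho_i-f_i(\sI_i)\le\ln\frac{1+\max(\sS_i,\sI_i)}{1+\sI_i}\,.
\end{equation}
Add the inequality $\rho_j+f_i(\sI_i)=\eta_j\le\ln(1+\sI_i+\sS_j)$, and use \eqref{e:round}:
\begin{align*}
e^{\rho_1+\rho_2}&\le\big(1+\max(\sS_i,\sI_i)\big)\Big(1+\frac{\sS_j}{1+\sI_i}\Big)\\
&\le K^2\max(s_i,b_i)\max(1,s_j/b_i)=K^2e^{\bar A_i+\bar G_j}.
\end{align*}

\step{Step 3: A cross link with no levels.}
Suppose that $b_2=1$; the case $b_1=1$ is symmetric. Then
\[
\bar E_1=\bar A_1,\qquad \bar E_2=\bar G_2,\qquad \bar G_1=\bar D_1,\qquad \bar A_2=\bar D_2.
\]
It follows that $\bar E_1+\bar E_2=\bar A_1+\bar G_2$, and that $\bar A_i+\bar G_i+\bar E_j=\bar D_i+\bar A_1+\bar G_2$ for both $i$. The remaining constraints are thus consequences of Steps 1 and 2.

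We may now assume $b_1,b_2\ge q$. Then $\sI_i=\theta_ib_i$ with $1\le\theta_i<q$, and in particular $\sI_i\ge2$.

\step{Step 4: The bound $\bar E_1+\bar E_2$ (lose $2\ln K$).}
This is where Theorem~\ref{t:entropy} enters. We claim that
\begin{equation}\label{e:key}
\eta_i-f_i(\sI_i)\le\bar E_i+\ln\Big(\theta_j+\frac q{\theta_i}\Big).
\end{equation}
Let $\tau=qe^{\bar E_i}/\theta_i$. Then $\tau\ge1$ and $\tau\ge qs_i/\sI_i\ge\sS_i/\sI_i$. Apply \eqref{e:own} with $t=\max(\tau,(1+\sI_j)/e)$. Since $\sS_i/t\le\sI_i$ and $f_i$ is nondecreasing,
\[
e^{\eta_i-f_i(\sI_i)}\le te^\lambda,\qquad\text{where }\lambda=\frac{1+\sI_j}{et}\le1.
\]
If $\lambda=1$, then $te^\lambda=1+\sI_j\le\tau+\sI_j$. If $\lambda<1$, then $t=\tau$, and the bound $e^\lambda\le1+(e-1)\lambda$ gives
\[
te^\lambda\le\tau+(1-1/e)(1+\sI_j)\le\tau+\sI_j,
\]
because $\sI_j\ge2>e-1$. In both cases \eqref{e:key} follows from $\sI_j=\theta_jb_j\le\theta_je^{\bar E_i}$.

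The identity $(\theta+q)^2-K^2\theta=(\theta-1)(\theta-q^2)$ shows that
\begin{equation}\label{e:quad}
\frac{(\theta+q)^2}{\theta}\le K^2\qquad\text{for }1\le\theta\le q^2.
\end{equation}
Summing \eqref{e:key} over $i$ and applying \eqref{e:quad} with $\theta=\theta_1\theta_2$, we get
\[
\rho_1+\rho_2\le\bar E_1+\bar E_2+\ln\frac{(\theta_1\theta_2+q)^2}{\theta_1\theta_2}\le\bar E_1+\bar E_2+2\ln K.
\]

\step{Step 5: The bounds $\bar A_i+\bar G_i+\bar E_j$ (lose $3\ln K$).}
By \eqref{e:basic},
\[
2\rho_i+\rho_j=\big(\rho_i-f_i(\sI_i)\big)+\eta_i+\big(\eta_j-f_j(\sI_j)\big).
\]
By \eqref{e:private}, the first term is at most
\[
\ln\frac{\max(\sS_i,\sI_i)}{\sI_i}\le\bar A_i+\ln\frac q{\theta_i}\,.
\]
Since $e^{\bar G_i}\ge b_j\ge q$, the second term is at most
\[
\ln(1+\sI_j+\sS_i)\le\bar G_i+\ln\Big(\frac1q+\theta_j+q\Big).
\]
By \eqref{e:key}, the third term is at most $\bar E_j+\ln(\theta_i+q/\theta_j)$. The product of the three excess factors is
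\[
\big(1+q(\theta_j+q)\big)\Big(1+\frac q{\theta_i\theta_j}\Big)\le K\,\frac{(\theta_j+q)^2}{\theta_j}\le K^3,
\]
where the last step is \eqref{e:quad}.

\medskip
Steps 1--5 show that $(\rho_1-\ln K,\rho_2-\ln K)\in\CD$ if this pair is nonnegative. Otherwise its positive part lies on an axis. By Step 1 it is then dominated by $(\bar D_1,0)$ or $(0,\bar D_2)$, both of which belong to $\CD$. Theorem~\ref{t:det} follows. \qed

\end{document}
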